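# Zonal Spherical Functions for Two Quantum Symmetric Pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Any two involutions of a semisimple Lie algebra give two coideal subalgebras of its quantized enveloping algebra. We study the functions which are invariant under one on the left and under the other on the right. Restriction to the torus identifies them with the Weyl group invariants for a root system attached to the two involutions. We prove that the zonal spherical functions are Macdonald–Koornwinder polynomials, and extend this to spherical functions associated to characters. These results were previously known when the two Satake diagrams coincide. The proofs use no classification.

## INTRODUCTION

Let $G$ be a simply connected compact Lie group and $K$ the fixed group of an involution. The representative functions on $K\backslash G/K$ restrict isomorphically to the Weyl group invariants on a torus, and the zonal spherical functions become Jacobi polynomials. The same geometry exists for double cosets $K_1\backslash G/K_2$ coming from two unrelated involutions ([Mat], [HS], [BI]).

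In the quantum setting, $K$ is replaced by a coideal subalgebra of $U_q(\mathfrak g)$. After the examples in [K1], [N] and [NDS], Letzter [L1] proved the restriction theorem for two coideal subalgebras belonging to one involution. In [L2] she identified the zonal spherical functions with Macdonald polynomials for standard pairs with reduced restricted root system. Meereboer [Me] added characters. Schlösser [Sc] treated nonstandard parameters, nonreduced systems, and different characters on the two sides. He left a conjecture in type FII, which Han [Ha] proved. In all of this work the two subalgebras have the same Satake diagram.

Here we remove that hypothesis. Let $B_1$ and $B_2$ belong to arbitrary involutions $\theta_1$ and $\theta_2$, which need not commute or be conjugate. Their parameters are arbitrary. The weights which are spherical for both involutions span the weight lattice $\Lambda$ of a root system $R$, with Weyl group $W$. After rescaling the torus, we prove the following.

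1. The biinvariants with weights in $\Lambda$ restrict isomorphically onto $\mathcal C[\Lambda]^W$ (Theorem 4.1). Outside countably many parameter values there are no other biinvariants.
2. The zonal spherical functions are Macdonald–Koornwinder polynomials for $R$ (Theorem 7.4).
3. The same holds for spherical functions associated to graded characters of $B_1$ and $B_2$, and for the extra biinvariants at the exceptional parameter values, once each family is divided by its lowest member.

For $\theta_1=\theta_2$, statement (1) is the main theorem of [L1]. Different involutions give new families. For example, the pair (AI, AII) gives Schur functions, and (EVIII, EIX) gives Macdonald polynomials of type $F_4$ from the series that a single involution does not produce.

All parameters of the polynomials are given in closed form, except on certain orbits of roots in components of type $A_1$, $B$ or $C$. On these orbits we give the base and the product of the four Askey–Wilson parameters. We also give a formula for the parameters in terms of three spherical functions of a Levi subalgebra of restricted rank one. We do not tabulate their values; for one involution they are in [Sc] and [Ha].

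The plan of determining a small difference operator from its leading coefficient and rank one data comes from [L2]. In [Sc] and [Ha] the operator is supplied by the Harish-Chandra theorem of [L3], which concerns one involution. We construct it instead by cancelling poles in a Harish-Chandra series; compare [EV] and [LS] for such series. Our parity argument, and our recovery of a rank one operator from two eigenfunctions, have counterparts for FII in [Ha].

The paper is organized as follows. Section 1 constructs the root data and Section 2 recalls the coideal subalgebras. Section 3 studies spherical vectors, and Section 4 proves the restriction theorem. Sections 5 and 6 produce commuting difference operators, which are identified in Section 7. Section 8 lists examples.

## 1. Background and Notation

Let $\mathfrak g$ be a complex semisimple Lie algebra with root system $\Delta$, Weyl group $W_0$, simple roots $\alpha_i$ and fundamental weights $\omega_i$, $i\in I$. The symbols $Q,Q^+,P,P^+,\rho$ have their usual meaning. Put $E=\mathbf Q\otimes P$, with an invariant inner product such that $(\alpha,\alpha)\in2\mathbf Z$ for roots. Set $\alpha^\vee=2\alpha/(\alpha,\alpha)$, and let $Q^\vee$ be the coroot lattice. For $Z\subset I$, let $\Delta_Z$ be the corresponding subsystem and $w_Z$ its longest Weyl group element.

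A maximally split involution $\theta$ induces on $E$ the map $\Theta=-w_{X_\theta}p$, where $(X_\theta,p)$ is its Satake diagram. The $(-1)$-eigenspace $E_\theta$ consists of the vectors fixed by $p$ and orthogonal to $\Delta_{X_\theta}$. We use two classical facts ([He], [V]). The first also holds for reductive Lie algebras.

**(1.1)** Every element of the restricted Weyl group is induced by an element of $W_0$ preserving $E_\theta$.

**(1.2)** The lattice $\Lambda_\theta=(1-\Theta)P$, called $P(2\Sigma)$ in [L1], consists of those $\sum n_i\omega_i\in P\cap E_\theta$ for which $n_i$ is even whenever $\Theta\alpha_i=-\alpha_i$.

Fix two such involutions, with data $X_k,p_k,\Theta_k,E_k,\Lambda_k$ for $k=1,2$. Let $X$ be the smallest subset of $I$ containing $X_1\cup X_2$ and stable under $\langle p_1,p_2\rangle$. The letter $J$ always denotes an orbit of this group in $I\setminus X$. Put
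$$\mathfrak a=E_1\cap E_2,\qquad \Lambda=\Lambda_1\cap\Lambda_2,\qquad\Lambda^+=\Lambda\cap P^+ .$$
By (1.2), $\Lambda$ has the basis $\varpi_J=m_J\sum_{j\in J}\omega_j$. Here $m_J=2$ if $\Theta_k\alpha_j=-\alpha_j$ for some $k$ and some $j\in J$, and $m_J=1$ otherwise.

Write $v=\bar v+v^\perp$ with $\bar v\in\mathfrak a$ and $v^\perp$ orthogonal to $\mathfrak a$. Then $\bar v$ is the average of $v$ over the finite group generated by $p_1$, $p_2$ and the Weyl group of $\Delta_X$. The roots orthogonal to $\mathfrak a$ are those in $\Delta_X$. All $\alpha_j$ with $j\in J$ have the same projection $\bar\alpha_J$, which is an average of positive roots in $\Delta_{X\cup J}$. Put
$$\Sigma=\{\bar\alpha\mid\alpha\in\Delta\setminus\Delta_X\},\qquad Y=\bar P .$$
The next lemma is a combinatorial form of Matsuki's construction [Mat].

**Lemma 1.1.** *The set $\Sigma$ is a possibly nonreduced root system with base $\{\bar\alpha_J\}$ and weight lattice $Y$. Its Weyl group $W$ preserves $\Lambda$. The simple reflection $s_J$ is the restriction of $w_{X\cup J}$ to $\mathfrak a$.*

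**Proof:** Take $\bar\alpha\in\Sigma$ and let $\Delta'=\{\beta\in\Delta\mid\bar\beta\in\mathbf Z\bar\alpha\}$. This is the root system of a reductive subalgebra stable under both involutions. Let $w'$ be its longest element for the induced positive system.

If $v\in E_k$ is dominant, then (1.1) for this subalgebra shows that the antidominant conjugate $w'v$ lies in $E_k$. So $w'$ preserves $E_1$ and $E_2$, and therefore $\mathfrak a$ and $\Lambda$. It acts nontrivially on $\mathfrak a$, and $w'v-v\in\mathbf Q\bar\alpha$ for $v\in\mathfrak a$. Hence it acts as the reflection $s$ in $\bar\alpha$. Thus $s\Sigma=\Sigma$, and
$$\bar\omega-s\bar\omega=\overline{\omega-w'\omega}\in\mathbf Z\bar\alpha\qquad(\omega\in P).$$
So $\Sigma$ is a root system whose coroots lie in $Q^\vee\cap\mathfrak a$, the lattice dual to $Y$. For $\bar\alpha=\bar\alpha_J$ we have $\Delta'=\Delta_{X\cup J}$.

Finally, move any $h\in Q^\vee\cap\mathfrak a$ into the closed fundamental alcove of $\Sigma$, using $W$ and the coroot lattice of $\Sigma$. Then $0\le(\alpha,h)\le1$ for all positive $\alpha\in\Delta$, which forces $h=0$. So the coroots of $\Sigma$ span $Q^\vee\cap\mathfrak a$. $\Box$

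Set $\beta_J=\varpi_J-s_J\varpi_J$, a positive multiple of $\bar\alpha_J$. Then $(\varpi_{J'},\beta_J^\vee)=\delta_{JJ'}$. Hence $R=W\{\beta_J\}$ is a reduced root system with weight lattice $\Lambda$. For $\alpha\in R$, let $\alpha^*$ be the longest positive multiple of $\alpha$ in $\Sigma$, and put
$$q_\alpha=q^{(\alpha,\alpha^*)/2},\qquad\langle\nu,\alpha\rangle=\frac{2(\nu,\alpha^*)}{(\alpha^*,\alpha^*)}\in\mathbf Z\quad(\nu\in Y).$$

Let $N=\Lambda\cap\sum_J\mathbf Q_{\ge0}\beta_J$, which contains $\Lambda\cap Q^+$. Write $\mu\le\lambda$ if $\lambda-\mu\in N$. We will use the following elementary fact.

**(1.3)** If $v\ne v'$ are dominant in $\mathfrak a$ and $v-v'\in\sum_J\mathbf Q_{\geq0}\beta_J$, then $|v|>|v'|$.

Let $\mathcal C$ be the algebraic closure of $\mathbf C(q)$, with a compatible choice of rational powers of $q$. As in [L1], $U=U_q(\mathfrak g)$ has generators $x_i,y_i,t_i^{\pm1}$, with $t_i=\tau(\alpha_i)$, and triangular decomposition $U^-U^0U^+$. The coproduct is
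$$x_i\mapsto x_i\otimes1+t_i\otimes x_i,\qquad y_i\mapsto y_i\otimes t_i^{-1}+1\otimes y_i .$$
Adjoining $\tau(\mu)$ for all $\mu\in P$ gives $\check U$ and $\check U^0$. Let $G^-$ be the subalgebra generated by the $y_it_i$. Let $U_Z$ be the subalgebra generated by $x_j,y_j,t_j^{\pm1}$, $j\in Z$, and put $\mathcal U_Z=U_ZU^0$. All modules have weights in $P$, and $L(\lambda)$ is the simple $U$-module of highest weight $\lambda$. The group $\mathbf H=\mathrm{Hom}(Q,\mathcal C^\times)$ acts on $U$ by rescaling weight spaces.

## 2. Quantum Symmetric Pairs

Let $\mathcal B_\theta$ be the family of subalgebras defined in [L1, Section 2]; it is stable under $\mathbf H$. An algebra $B\in\mathcal B_\theta$ is generated by $U_{X_\theta}$, the $\tau(\mu)$ with $\mu\in Q$ and $\Theta\mu=\mu$, and elements
$$b_i=y_it_i+e_i+s_it_i,\qquad 0\neq e_i\in U^+_{-\Theta\alpha_i}\,\tau(\alpha_i+\Theta\alpha_i)\qquad(i\notin X_\theta).$$
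The scalar $s_i$ vanishes unless $\Theta\alpha_i=-\alpha_i$ and $\alpha_i\in\Lambda_\theta$. We need three facts from [L1].

**(2.1)** $B$ is a left coideal subalgebra (Theorem 2.1).

**(2.2)** For every $i\in I$, $B$ contains elements $y_it_i+e_i^+$ and $x_i+e_i^-$, with $e_i^+\in U^0U^+$ and $e_i^-\in U^-U^0$. They lie in $U_{X_\theta\cup\{i,p(i)\}}$ (formulas (2.4) and (3.3)).

**(2.3)** If $\lambda\in\Lambda_\theta\cap P^+$, then $L(\lambda)$ and $L(\lambda)^*$ contain nonzero $B$-invariant vectors (Theorem 3.4 and Lemma 4.1).

The generators of $B$ are homogeneous for the grading by weights modulo $\Lambda_\theta$. Call a character of $B$ *graded* if it vanishes in all nonzero degrees. This amounts to vanishing on $b_i$ whenever $\alpha_i\notin\Lambda_\theta$. The counit $\epsilon$ is graded.

From now on we fix $B_k\in\mathcal B_{\theta_k}$ and graded characters $\chi_k$ of $B_k$, with kernels $\mathfrak b_k$.

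Let $U^{ev}$ be the sum of the spaces $G^-\tau(\mu)U^+$ with $\mu\in P$ and $\bar\mu\in2Y$. It is a subalgebra of $\check U$. It contains $B_1$ and $B_2$, because $\Theta_k$-fixed vectors project to zero and $\bar\Lambda_k=2Y$.

**Lemma 2.1.** *We have $\check U=\mathfrak b_1\check U+\check U^0U^+=\check U\mathfrak b_2+G^-\check U^0$. The same decompositions hold inside $U$, $U^{ev}$, $U_X$ and $U_{X\cup J}$.*

**Proof:** Modulo $\mathfrak b_1\check U$, an initial factor $y_it_i$ of a monomial may be replaced by a scalar minus $e_i^+$. Restoring triangular order does not increase the number of $y$'s, so induction gives the first decomposition. For the second, replace a final factor $x_i$ using $e_i^-$. These steps stay inside each of the listed subalgebras. $\Box$

## 3. Spherical Modules

Let $Z$ be $X$, $X\cup J$ or $I$, and let $V$ be a $\mathcal U_Z$-module. A vector $\xi\in V$ is *spherical* if $b\xi=\chi_2(b)\xi$ for $b\in B_2\cap\mathcal U_Z$. A covector $\xi^*\in V^*$ is *spherical* if $\xi^*b=\chi_1(b)\xi^*$ for $b\in B_1\cap\mathcal U_Z$.

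**Lemma 3.1.** *Let $V$ be simple and finite-dimensional with highest weight $\lambda$. A nonzero spherical vector has nonzero components of weights $\lambda$ and $w_Z\lambda$. It is unique up to a scalar, and its weights lie in $\lambda+\Lambda_2$. The same holds for covectors, with $\Lambda_1$.*

**Proof:** Let $\nu$ be a maximal weight of $\xi$. The component of weight $\nu+\alpha_i$ in the eigenvalue equation for $x_i+e_i^-$ gives $x_i\xi_\nu=0$ for $i\in Z$. So $\nu=\lambda$, and uniqueness follows. Using $y_it_i+e_i^+$ and a minimal weight gives $w_Z\lambda$.

Since $\chi_2$ is graded, each homogeneous component of $\xi$ modulo $\Lambda_2$ is spherical. So there is only one such component. Covectors are treated in the same way. $\Box$

Let $S$ be the set of $\lambda\in P^+$ such that $L(\lambda)$ has both a nonzero spherical vector and a nonzero spherical covector. For such $\lambda$, their components in the $\mathcal U_Z$-submodule generated by the highest weight vector are again spherical. Hence
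$$w_Z\lambda\in\lambda+\Lambda\qquad(\lambda\in S).\tag{3.1}$$

**Lemma 3.2.** *If a coset $\mathfrak c\in P/\Lambda$ meets $S$, then $S\cap\mathfrak c=\lambda_0+\Lambda^+$ for some $\lambda_0$. Moreover, for $\sigma=\lambda_0+\rho$, the vector $\sigma^\perp$ is fixed by every $w_{X\cup J}w_X$.*

**Proof:** By (2.1), a spherical vector tensored with an invariant vector is spherical, and likewise for covectors. Passing to the Cartan component and using (2.3) gives $S+\Lambda^+\subset S$. It remains to show that if $\lambda,\lambda'\in S\cap\mathfrak c$, then their coordinatewise minimum $\mu\in\mathfrak c$ lies in $S$.

By Lemma 2.1, the right $U^0$-module $U/(\mathfrak b_1U+\sum_iUx_i)$ has the form $U^0/\mathfrak I$. The Verma module of highest weight $\nu$ has a nonzero spherical covector exactly when $\mathfrak I$ vanishes at $\nu$. This holds on $\lambda+\Lambda^+$, and so on all of $\mathfrak c$ by Zariski density.

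A spherical covector on a highest weight module is determined by its value on the generator. So for dominant $\nu=\sum\nu_i\omega_i$, the covector descends to $L(\nu)$ exactly when it kills each singular vector $y_i^{\nu_i+1}v_\nu$. By Lemma 2.1 for $U_{X\cup J}$, the condition for $i\in X\cup J$ depends only on the coordinates of $\nu$ in $X\cup J$. On these coordinates $\mu$ agrees with $\lambda$ or with $\lambda'$. So $L(\mu)$ has a spherical covector.

The antiautomorphism which exchanges $x_i$ with $y_it_i$ and fixes $U^0$ preserves the form of (2.2). Through the contravariant form it turns vectors into covectors. The same argument therefore gives a spherical vector.

For the last assertion, $w_X$ and $w_{X\cup J}$ preserve $\mathfrak a$, so (3.1) shows that they fix $\lambda_0^\perp$. Also, $\rho^\perp$ is the half sum of the positive roots of $\Delta_X$. Both elements negate it, since they preserve $\Delta_X$ and reverse its signs. $\Box$

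**Remark 3.3.** Take $\chi_1=\chi_2=\epsilon$. Then $\Lambda^+\subset S\subset\mathfrak a$. If $\lambda\in S$ and $\Theta_k\alpha_i=-\alpha_i$, then $b_i-s_i$ is singular on the $\alpha_i$-string through the highest weight vector. For odd $\lambda_i$, its determinant is a polynomial in $s_i$ which is nonzero at $s_i=0$. So $S=\Lambda^+$ when the $s_i$ vanish, and more generally when they avoid countably many values.

Such values do occur. For $\mathfrak{sl}_2$, $b=yt+q^{-2}x+st$ and $s^2(q-1)^2=-1$, the two-dimensional module has an invariant vector. The converse of (2.3) stated in [L1, Theorem 3.4] therefore needs this restriction, and we do not use it.

## 4. Quantum Zonal Spherical Functions

Let $\mathcal H^\chi$ consist of the elements $\varphi$ of the quantized function algebra such that
$$\varphi(bub')=\chi_1(b)\varphi(u)\chi_2(b')\qquad(b\in B_1,\ u\in U,\ b'\in B_2).$$
By the Peter–Weyl theorem and Lemma 3.1, it has a basis of matrix coefficients $\varphi_\lambda(u)=\xi^*(u\xi)$, $\lambda\in S$.

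Restriction to $U^0$ is an algebra homomorphism $\Upsilon$ into the group algebra $\mathcal C[P]$, whose basis we write as $z^\nu$. We normalize $\varphi_\lambda$ so that
$$\Upsilon(\varphi_\lambda)=\sum_\nu\xi^*(\xi_\nu)z^\nu\in z^\lambda+\sum_{\mu<\lambda}\mathcal Cz^\mu .\tag{4.1}$$
Thus $\Upsilon$ is injective on $\mathcal H^\chi$. Moreover, $\mathcal H^\chi$ is the direct sum over $\mathfrak c\in P/\Lambda$ of the spaces $\mathcal H^\chi_{\mathfrak c}$ of functions whose restriction has exponents in $\mathfrak c$.

Write $\mathcal H$ for the summand belonging to the two counits and $\mathfrak c=\Lambda$. Its basis is indexed by $\Lambda^+$. By (2.1), $\mathcal H$ is an algebra and $\mathcal H^\chi_{\mathfrak c}\mathcal H\subset\mathcal H^\chi_{\mathfrak c}$.

Except for the description of the index set, all of this applies to $\mathcal U_{X\cup J}$ in place of $U$. We write $\mathcal H_J$ and $\psi_\lambda$ for the corresponding objects. For $\lambda\in S$, the polynomial $\Upsilon(\psi_\lambda)$ consists of the terms of (4.1) with exponent in $\lambda-\mathbf Q\beta_J$.

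**Theorem 4.1.** *After $B_2$ is replaced by a suitable $\mathbf H$-conjugate, $\Upsilon$ is an isomorphism from $\mathcal H$ onto $\mathcal C[\Lambda]^W$. Each nonzero $\mathcal H^\chi_{\mathfrak c}$ is a free $\mathcal H$-module generated by $\varphi_{\lambda_0}$.*

**Proof:** Take the characters to be counits, and fix $J$. The exponents of $\Upsilon(\psi_{\varpi_J})$ lie in $\Lambda$, on the segment from $\varpi_J$ to $\varpi_J-\beta_J$. Their pairings with $\beta_J^\vee$ are therefore $1$, $0$ or $-1$. By Lemma 3.1,
$$\Upsilon(\psi_{\varpi_J})=z^{\varpi_J}\bigl(1+c_J'z^{-\beta_J/2}+c_Jz^{-\beta_J}\bigr),\qquad c_J\ne0 .$$
Conjugating $B_2$ by $\kappa\in\mathbf H$ divides $c_J$ by $\kappa(\beta_J)$. The $\beta_J$ are linearly independent, so we can arrange that all $c_J=1$. Then $\Upsilon(\psi_{\varpi_J})$ is $s_J$-invariant.

For $J'\ne J$, the function $\psi_{\varpi_{J'}}$ is a character of $\mathcal U_{X\cup J}$ which agrees with $\epsilon$ on both coideal subalgebras. By (2.1), so does its inverse. Hence $\Upsilon(\mathcal H_J)$ contains the $s_J$-invariant elements $z^{\pm\varpi_{J'}}$.

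Every $\lambda\in\Lambda$ with $(\lambda,\beta_J^\vee)\ge0$ is the leading exponent of a monomial in these invariant elements. By induction on $(\lambda,\beta_J^\vee)$, such monomials span $\Upsilon(\mathcal H_J)$. Since $\mathcal H$ restricts into $\mathcal H_J$, the algebra $\Upsilon(\mathcal H)$ is fixed by every $s_J$. By (4.1) it is all of $\mathcal C[\Lambda]^W$. The last assertion follows from Lemma 3.2 and (4.1). $\Box$

We keep this normalization, transporting $\chi_2$ along with $B_2$. Fix a coset $\mathfrak c$ meeting $S$, with $\lambda_0$ and $\sigma$ as in Lemma 3.2. For $\lambda\in\Lambda^+$ put
$$F_\lambda=z^{-\lambda_0}\Upsilon(\varphi_{\lambda_0+\lambda}),\qquad P_\lambda=F_\lambda/F_0 .$$
The $P_\lambda$ form a basis of $\mathcal C[\Lambda]^W$, and $P_\lambda$ has leading term $z^\lambda$. In the zonal case $\lambda_0=0$ and $P_\lambda=\Upsilon(\varphi_\lambda)$.

Let $\pi_J$ be the ring homomorphism on power series in the $z^{-\beta}$, $\beta\in N$, which keeps only the powers of $x=z^{-\beta_J/2}$. With $n=(\lambda,\beta_J^\vee)$, we have
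$$\pi_J(z^{-\lambda}P_\lambda)=z^{-\lambda}\,\Upsilon(\psi_{\lambda_0+\lambda})/\Upsilon(\psi_{\lambda_0})=x^nr_n(x).\tag{4.2}$$
By $s_J$-invariance, $r_n$ is a monic polynomial of degree $n$ in $x+x^{-1}$. It depends only on $J$ and $n$, because adding $\varpi_{J'}$ to $\lambda$ multiplies $\psi_{\lambda_0+\lambda}$ by a character.

## 5. Radial Components

For $\nu\in\mathfrak a$ define $T_\nu z^\lambda=q^{2(\nu,\lambda)}z^\lambda$. For $u\in\check U$, let $\partial_u\varphi$ be the restriction to $U^0$ of the function $u'\mapsto\varphi(u'u)$.

**Lemma 5.1.** *For $u\in\check U$ there is a unique formal sum $D_u=\sum_{\beta\in Q^+}z^{-\beta}D_{u,\beta}$, with each $D_{u,\beta}$ a finite combination of the $T_\nu$, $\nu\in\frac12Y$, such that*
$$D_uF_\lambda=z^{-\lambda_0}\partial_u\varphi_{\lambda_0+\lambda}\qquad(\lambda\in\Lambda^+).$$
*If $u\in U^{ev}$, only $\nu\in Y$ occur. If $u\in G^-_{-\gamma}U^+$, only $\beta\in\gamma+Q^+$ occur.*

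**Proof:** For $\varphi=\varphi_{\lambda_0+\lambda}$ put $\partial'_u\varphi=\sum_\nu\xi^*(u\xi_\nu)z^\nu$. Then $\partial_u\varphi=0$ for $u\in\check U\mathfrak b_2$, and $\partial'_u\varphi=0$ for $u\in\mathfrak b_1\check U$. If $u$ has weight $\gamma$, then $\partial_u=z^\gamma\partial'_u$.

Reduce $u$ to $G^-\check U^0$ modulo $\check U\mathfrak b_2$. Pass to $\partial'$ in the terms of nonzero weight, reduce these to $\check U^0U^+$ modulo $\mathfrak b_1\check U$, and return to $\partial$. The result is a finite sum, independent of $\lambda$,
$$\partial_u=\partial_{u_0}+\sum_{0\ne\beta\in Q^+}z^{-\beta}\partial_{u^{(\beta)}},\qquad u_0\in\check U^0 .$$
Iteration converges formally, since all exponents of any $\partial_{u'}\varphi$ are weights of $L(\lambda_0+\lambda)$. The operator $\partial_{\tau(\mu)}$ acts on $F_\lambda$ as $q^{(\mu,\lambda_0)}T_{\bar\mu/2}$. This proves existence.

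By Lemma 2.1 the procedure stays in $U^{ev}$ if it starts there. For $u\in G^-_{-\gamma}U^+$, the first reduction produces only weights in $-\gamma-Q^+$.

For uniqueness, suppose a nonzero formal sum kills every $F_\lambda$, and take a minimal $\beta$ occurring in it. Its coefficient kills $z^\lambda$ for all $\lambda\in\Lambda^+$, so it is zero. This is a contradiction. $\Box$

For $\omega\in P^+$, the quantum trace of $R_{21}R$ gives a central element $C_\omega\in U^{ev}$ which acts on $L(\lambda)$ by $\sum_\nu\dim L(\omega)_\nu\,q^{2(\nu,\lambda+\rho)}$ ([Dr], [Jo, Chapter 7], [KS, Chapter 8]). It is a combination of products of entries of two triangular $L$-operators, with diagonal entries $\tau(\nu)$ for the weights $\nu$ of $L(\omega)$. Hence $C_\omega$ lies in a finite-dimensional subcoalgebra with a basis $u_1,\dots,u_m$ such that the coproduct of $u_j$ lies in
$$u_j\otimes\tau(2\kappa_j)+\sum_{i<j}u_i\otimes\check U .$$
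Here each $\kappa_j$ is the midpoint of two weights of $L(\omega)$.

**Lemma 5.2.** *Every $T_\nu$ occurring in $D_{C_\omega}$ has $\nu\in\{\bar\kappa_1,\dots,\bar\kappa_m\}$.*

**Proof:** Let $h\in\mathcal C[\Lambda]^W=\Upsilon(\mathcal H)$. The product rule and the uniqueness argument above give
$$D_{u_j}\circ h-(T_{\bar\kappa_j}h)\,D_{u_j}=\sum_{i<j}h_iD_{u_i},\qquad h_i\in\mathcal C[P].$$
If $D_{u_j}=\sum a_\nu T_\nu$, the coefficient of $T_\nu$ on the left is $a_\nu(T_\nu h-T_{\bar\kappa_j}h)$. For $\nu\ne\bar\kappa_j$, the second factor is nonzero for some $h$. By induction, $D_{u_j}$ involves only $\bar\kappa_1,\dots,\bar\kappa_j$. $\Box$

Let $\mathbf T=\mathrm{Hom}(Y,\mathcal C^\times)$, with coordinate functions $\eta^\nu$. For $v\in\mathfrak a$, let $q^v\in\mathbf T$ be the point $\nu\mapsto q^{(v,\nu)}$. Identify $\eta^\nu$ with the operator $q^{2(\nu,\sigma)}T_\nu$. Then $f\in\mathcal C[Y]$ acts on $z^\lambda$ by its value at
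$$\eta_\lambda=q^{2(\lambda+\bar\sigma)} .$$
The points $\eta_\lambda$, $\lambda\in\Lambda^+$, are Zariski dense in $\mathbf T$.

We work in the ring of formal sums $\sum_{\beta\in N}z^{-\beta}f_\beta(\eta)$ with rational $f_\beta$, subject to $f(\eta)z^{-\beta}=z^{-\beta}f(q^{-2\beta}\eta)$. By uniqueness, $D_{C_\omega}$ involves only $\beta\in N$, so it lies in this ring. Its term with $\beta=0$, which is also its eigenvalue function, is
$$f_\omega(\eta)=\sum_\nu\dim L(\omega)_\nu\,q^{2(\nu,\sigma^\perp)}\eta^{\bar\nu}.$$
By Lemma 3.2, $f_\omega$ is $W$-invariant.

The quantum Casimir operator [Lu, 6.1] has the form $\Omega=1+\sum_{\gamma\ne0}\Omega_\gamma$, with $\Omega_\gamma\in G^-_{-\gamma}U^+_\gamma$. It acts on $L(\lambda)_{\lambda-\beta}$ by $q^{2(\lambda+\rho,\beta)-(\beta,\beta)}$. Apply Lemma 5.1 to the $\Omega_\gamma$ and compare coefficients. We obtain $H_\beta\in\mathcal C[Y]$ such that the coefficients of $z^{\lambda-\beta}$ in $F_\lambda$ satisfy, at $\eta=\eta_\lambda$, the recursion
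$$k_\beta(\eta)\Gamma_\beta=\sum_{0\le\delta<\beta}H_{\beta-\delta}(q^{-2\delta}\eta)\Gamma_\delta,\qquad k_\beta(\eta)=q^{-(\beta,\beta)}\eta^\beta-1 .\tag{5.1}$$

Define rational functions $\Gamma_\beta$ on $\mathbf T$ by (5.1) and $\Gamma_0=1$, and put $\Phi=\sum_{\beta\in N} z^{-\beta}\Gamma_\beta$. Any finitely many $\Gamma_\beta(\eta_\lambda)$ equal the coefficients of $F_\lambda$ for a dense set of $\lambda$. Therefore
$$D_{C_\omega}\Phi=\Phi f_\omega .\tag{5.2}$$

## 6. Commuting Difference Operators

The $f_\omega$ span a subalgebra $\mathcal Z$ of $\mathcal C[Y]^W$, which may be proper. We show that every element of $\mathcal C[Y]^W$ is nevertheless the eigenvalue of a difference operator. We regard $\mathbf T$ as a subtorus of $\mathbf T_0=\mathrm{Hom}(P,\mathcal C^\times)$. Then $f_\omega(\eta)$ is the character of $L(\omega)$ at $\eta q^{2\sigma^\perp}$.

**Lemma 6.1.** *Suppose some $\Gamma_\beta$ has a pole along a prime divisor $H\subset\mathbf T$. Then there is a unique nonzero $\gamma\in N$ with $k_\gamma|_H=0$. Put $\eta'=q^{-2\gamma}\eta$.*

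*(i) $\Gamma_\beta$ is regular along $H$ unless $\beta\ge\gamma$, and all poles along $H$ are simple. On $H$ we have $k_\gamma\Gamma_{\gamma+\delta}=\varrho\,\Gamma_\delta(\eta')$ for all $\delta\in N$, with $\varrho$ a nonzero rational function on $H$.*

*(ii) $f(\eta')=f(\eta)$ on $H$ for every $f\in\mathcal C[Y]^W$.*

**Proof:** Existence of $\gamma$ follows from (5.1). Any character which is constant on $H$ is a rational multiple $r\gamma$ of $\gamma$. Since $q$ is not a root of unity, $k_{r\gamma}(\eta)$ can vanish on $H$ only if $r=r^2$. Likewise $k_{r\gamma}(\eta')$ can vanish on $H$ only if $r=r^2+2r$. So $\gamma$ is unique, and every $\Gamma_\delta(\eta')$ is regular along $H$.

The first two claims in (i) now follow from (5.1). On $H$ we have $k_{\gamma+\delta}(\eta)=k_\delta(\eta')$. So the residues of the $\Gamma_{\gamma+\delta}$ satisfy (5.1) at $\eta'$, which proves (i).

Take the residue of the coefficient of $z^{-\gamma}$ in (5.2). This gives $f_\omega(\eta')=f_\omega(\eta)$ on $H$ for all $\omega$. Characters separate $W_0$-orbits and $H$ is irreducible. Hence a single $w\in W_0$ satisfies $w(\eta q^{2\sigma^\perp})=\eta'q^{2\sigma^\perp}$ for all $\eta\in H$.

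Write $H=\zeta q^\gamma\mathbf T_\gamma$, where $\mathbf T_\gamma$ is the identity component of $\ker\gamma$ and $\zeta=\exp(2\pi iv)$ with $v\in\mathfrak a$. Then $w$ fixes $\mathbf T_\gamma$ pointwise. Separating roots of unity from powers of $q$ gives
$$wv-v\in Q^\vee,\qquad w(\gamma+2\sigma^\perp)=-\gamma+2\sigma^\perp .$$

Thus $w$ is the linear part of an element of $W_0\ltimes Q^\vee$ fixing $v+(\gamma^\perp\cap\mathfrak a)$ pointwise. That element is a product of affine reflections fixing this subspace [Bo, V.3.3]. Their roots cannot all lie in $\Delta_X$. Otherwise $w$ would fix $\gamma$, and pairing the last equation with $\gamma$ would give $(\gamma,\gamma)=0$.

So there is $\alpha\in\Delta$ such that $\bar\alpha\ne0$ is proportional to $\gamma$ and $(\alpha,v)\in\mathbf Z$. By Lemma 1.1, the reflection $s\in W$ in $\bar\alpha$ fixes $\zeta$. It also fixes $\mathbf T_\gamma$ and inverts $q^\gamma$. Hence $s\eta=\eta'$ on $H$, which proves (ii). $\Box$

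Let $v\in\mathbf R\otimes\mathfrak a$ be such that $(v,\cdot)$ is injective on $Y$. Let $\deg_v$ be the degree function on $\mathcal C(Y)$ with $\deg_v\eta^\nu=(v,\nu)$. It is unchanged by translations of $\mathbf T$.

**Lemma 6.2.** *For all such $v$ and all $\beta\in N$, we have $\deg_v\Gamma_\beta\le0$.*

**Proof:** Let $\beta\ne0$. Choose $w\in W_0$ with $w^{-1}v$ dominant, and $\omega\in P^+$ with $(w\omega,\beta)\ne0$. Put $d=(v,w\omega)$. The leading monomial of $f_\omega$ is $\eta^{\overline{w\omega}}$, since its coefficient is a nonempty sum of powers of $q$. So $f_\omega(\eta)-f_\omega(q^{-2\beta}\eta)$ has degree $d$. By (5.2),
$$\bigl(f_\omega(\eta)-f_\omega(q^{-2\beta}\eta)\bigr)\Gamma_\beta=\sum_{0\le\delta<\beta}D_{C_\omega,\beta-\delta}(q^{-2\delta}\eta)\Gamma_\delta .$$
By Lemma 5.2, every $D_{C_\omega,\beta-\delta}$ has degree at most $d$. Induction on $\beta$ completes the proof. $\Box$

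**Lemma 6.3.** *For $f\in\mathcal C[Y]^W$ and $\lambda\in\Lambda^+$, there is $f'\in\mathcal Z$ with $ff'\in\mathcal Z$ and $f'(\eta_\lambda)\ne0$.*

**Proof:** The map $\mathbf T/W\to\mathbf T_0/W_0$ induced by $\eta\mapsto\eta q^{2\sigma^\perp}$ is finite, and $\mathcal Z$ is the image of its comorphism. Since $\lambda+\sigma$ is regular, the map is unramified at the class of $\eta_\lambda$.

Any point of the same fibre is represented by $q^{2v}$, with $v\in\mathfrak a$ dominant and $v+\sigma^\perp\in W_0(\lambda+\sigma)$. Then $|v|=|\lambda+\bar\sigma|$ and $\lambda+\bar\sigma-v\in Q^+\cap\mathfrak a$. By (1.3), $v=\lambda+\bar\sigma$. So the fibre is a single reduced point. By Nakayama's lemma, the $\mathcal Z$-module $\mathcal C[Y]^W/\mathcal Z$ vanishes after localization at that point. $\Box$

**Theorem 6.4.** *For $f\in\mathcal C[Y]^W$, put $D_f=\Phi f\Phi^{-1}=\sum z^{-\beta}D_{f,\beta}$. Each $D_{f,\beta}$ lies in $\mathcal C[Y]$, with exponents in the convex hull of those of $f$. Moreover, $D_fF_\lambda=f(\eta_\lambda)F_\lambda$ for every $\lambda\in\Lambda^+$.*

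**Proof:** The equation $D_f\Phi=\Phi f$ reads
$$D_{f,\beta}=\Gamma_\beta f-\sum_{0<\delta\le\beta}D_{f,\beta-\delta}(q^{-2\delta}\eta)\Gamma_\delta .\tag{6.1}$$
Suppose the earlier coefficients lie in $\mathcal C[Y]$. Then $D_{f,\beta}$ has at most simple poles, along divisors $H$ as in Lemma 6.1 with $\beta\ge\gamma$. By Lemma 6.1(i), and (6.1) for $\beta-\gamma$ at $\eta'$, the residue is
$$\varrho\,\Gamma_{\beta-\gamma}(\eta')\bigl(f(\eta)-f(\eta')\bigr).$$
This vanishes by Lemma 6.1(ii). So $D_{f,\beta}\in\mathcal C[Y]$.

Lemma 6.2 and (6.1) give $\deg_vD_{f,\beta}\le\deg_vf$ for a dense set of $v$. This is the assertion about exponents.

The eigenvalue equation holds for $f\in\mathcal Z$ by (5.2). In general, take $f'$ as in Lemma 6.3 and apply $D_fD_{f'}=D_{ff'}$ to $F_\lambda$. $\Box$

## 7. Zonal Spherical Families

For dominant $\mu\in Y$, put $f^\mu=\sum_{\nu\in W\mu}\eta^\nu$ and
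$$\mathcal D_\mu=F_0^{-1}D_{f^\mu}F_0=\sum_\nu a_{\mu,\nu}T_\nu .$$
The sum runs over the points of $Y$ in the convex hull of $W\mu$. The coefficients are power series in the $z^{-\beta}$, $\beta\in N$. These operators commute, and $\mathcal D_\mu P_\lambda=f^\mu(\eta_\lambda)P_\lambda$.

For $\nu\in W\mu$, write $a_{\mu,\nu}=q^{2(\nu,\sigma)}M_\nu$, so that $M_\nu$ has constant term $1$. Comparing extreme terms in the commutation relation gives
$$M_\nu\cdot T_\nu M_{\nu'}=M_{\nu'}\cdot T_{\nu'}M_\nu\qquad(\nu,\nu'\in Y\text{ antidominant}).\tag{7.1}$$
A prime divisor of $\mathrm{Hom}(\Lambda,\mathcal C^\times)$ is said to be *of root type* if some $z^\alpha$, $\alpha\in R$, is constant on it.

**Lemma 7.1.** *The $a_{\mu,\nu}$ are rational functions, and $w\,a_{\mu,\nu}=a_{\mu,w\nu}$ for $w\in W$. All zeros and poles of the $M_\nu$ are of root type.*

**Proof:** For $h\in\mathcal C[\Lambda]^W$, the operation $\mathcal D\mapsto\mathcal D\circ h-(T_{\nu'}h)\mathcal D$ multiplies the coefficient of $T_\nu$ by $T_\nu h-T_{\nu'}h$. It preserves the property of mapping $\mathcal C[\Lambda]^W$ into $\mathcal C[\Lambda]$. Apply it once for each shift $\nu'\ne\nu$ of $\mathcal D_\mu$. For any invariants $h_{\nu'}$, we get
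$$a_{\mu,\nu}\prod_{\nu'\ne\nu}(T_\nu h_{\nu'}-T_{\nu'}h_{\nu'})\in\mathcal C[\Lambda].$$
This proves rationality. The same argument shows that an operator killing all invariants is zero. So $w\mathcal D_\mu w^{-1}=\mathcal D_\mu$.

Along a pole of $a_{\mu,\nu}$, we must have $q^{2\nu}z=w(q^{2\nu'}z)$ for some $\nu'\ne\nu$ and some $w\ne1$. So the divisor lies in a coset of the fixed group of $w$. Hence $w$ is a reflection and the divisor is of root type.

Now suppose that $M_\nu$ vanishes on a divisor $H$ not of root type. We may take $\nu$ antidominant. Let $Y'$ be the quotient of $Y$ by the stabilizer of $H$ under translation. For antidominant $\nu'$, record the orders of $M_{\nu'}$ along the translates of $H$ as an element $d_{\nu'}\in\mathbf Z[Y']$. Its coefficients are nonnegative; let $|d_{\nu'}|$ be their sum. By (7.1),
$$d_\nu+[\nu]d_{\nu'}=d_{\nu'}+[\nu']d_\nu .$$
Applying the natural map $\mathbf Z[Y']\to Y'$ gives $|d_{\nu'}|\,\nu=|d_\nu|\,\nu'$ in $Y'$. As $|d_\nu|>0$, the group $Y'$ has rank at most one. Thus $H$ is a coset of a subtorus, with equation $z^\gamma=c$, and $\gamma$ is not proportional to a root.

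Choose $w\in W$ and a strictly dominant $v\in\mathfrak a$ with $(v,w\gamma)=0$. Multiply $M_{w\nu}$ by factors $1-c'z^{-\beta}$, $0\neq\beta\in N$, to clear its poles. The resulting Laurent polynomial has $v$-leading form $1$ and is divisible by $z^{w\gamma}-c$. This is impossible. $\Box$

**Lemma 7.2.** *Fix $J$, and put $\alpha=\beta_J$, $x=z^{-\alpha/2}$ and $g_\alpha=q^{2(\sigma,\alpha^*)}$. For every $\nu\in Y$ with $\langle\nu,\alpha\rangle=-1$, the series $\pi_J(M_\nu)$ equals one and the same function*
$$A_\alpha(x)=\frac{\prod_{j=1}^4(1-a_{\alpha,j}x)}{(1-x^2)(1-q_\alpha x^2)},\qquad\prod_{j=1}^4a_{\alpha,j}=q_\alpha g_\alpha .\tag{7.2}$$
*If $\alpha/2\notin\Lambda$, then $A_\alpha$ is even. If $\alpha^*/2\notin Y$, then two of the $a_{\alpha,j}$ are $\pm q_\alpha^{1/2}$.*

**Proof:** Let $\mu$ be the dominant element of $W\nu$. Multiply the equation $\mathcal D_\mu P_\lambda=f^\mu(\eta_\lambda)P_\lambda$ by $z^{-\lambda}$, apply $\pi_J$, and use (4.2). Keep $n=(\lambda,\alpha^\vee)$ fixed and vary the other coordinates of $\lambda$. Linear independence of characters then separates the shifts according to their classes modulo $\mathbf Q\alpha$.

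The shifts in the class of $\nu$ are $\nu$, $s_J\nu=\nu+\alpha^*$, and their midpoint if it lies in $Y$. Their contribution is
$$A(x)r_n(q_\alpha x)+A^0(x)r_n(x)+A^-(x)r_n(q_\alpha^{-1}x)=(q_\alpha^{-n}+g_\alpha q_\alpha^n)\,r_n(x).$$
Here $A=\pi_J(M_\nu)$, $A(0)=1$ and $A^-(0)=g_\alpha$. The case $n=0$ gives $A+A^0+A^-=1+g_\alpha$.

Put $\ell=x+x^{-1}$ and $\ell_\pm=\ell(q_\alpha^{\pm1}x)$. Define the operator $\mathcal L$ on $\mathcal C[\ell]$ by
$$\mathcal Lr_n=(q_\alpha^{-n}-1)(1-g_\alpha q_\alpha^n)r_n .$$
Then $\mathcal L(\ell^m)=A(\ell_+^m-\ell^m)+A^-(\ell_-^m-\ell^m)$. Solving the equations for $m=1,2$ gives $A^-(x)=A(x^{-1})$ and
$$A(x)=\frac{\mathcal L(\ell^2)-(\ell+\ell_-)\mathcal L(\ell)}{(\ell_+-\ell)(\ell_+-\ell_-)} .\tag{7.3}$$
This is independent of $\nu$. The numerator has exponents between $-2$ and $2$, and the denominator is a multiple of $x^{-2}(1-x^2)(1-q_\alpha x^2)$. Since $A(0)=1$ and $A(\infty)=g_\alpha$, we obtain (7.2).

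If $\alpha/2\notin\Lambda$, only even powers of $x$ occur. If $\alpha^*/2\notin Y$, then $A^0=0$, so $A(x)+A(x^{-1})$ is constant. In that case $A$ has no pole at $q_\alpha x^2=1$. $\Box$

Thus $\mathcal L$ is the Askey–Wilson operator and the $r_n$ are Askey–Wilson polynomials. Formula (7.3) computes their parameters from $\psi_{\lambda_0}$, $\psi_{\lambda_0+\varpi_J}$ and $\psi_{\lambda_0+2\varpi_J}$.

The first step of the next proof follows the pattern of the Ore–Sato theorem on hypergeometric terms.

**Lemma 7.3.** *The functions $A_{\beta_J}$ extend to a family $A_\alpha$, $\alpha\in R$, which is constant on $W$-orbits. For antidominant $\nu\in Y$, we have $M_\nu=V_\nu$, where for any $\nu\in Y$ we put*
$$V_\nu=\prod_{\alpha\in R}\ \prod_{0\le k<\langle\nu,\alpha\rangle}A_\alpha(q_\alpha^kz^{\alpha/2}).$$

**Proof:** By Lemma 7.1, $M_\nu=\prod_{\alpha>0}M_{\nu,\alpha}$ uniquely, where $M_{\nu,\alpha}$ is a rational function of $z^{-\alpha/2}$ with constant term $1$. Relation (7.1) holds for each factor.

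Fix a regular antidominant $\nu_1\in Y$. There is a unique power series $\delta_\alpha$ in $z^{-\alpha/2}$, with constant term $1$, such that $T_{\nu_1}\delta_\alpha=M_{\nu_1,\alpha}\delta_\alpha$. By (7.1), the series $M_{\nu,\alpha}\delta_\alpha/T_\nu\delta_\alpha$ is $T_{\nu_1}$-invariant. So
$$M_{\nu,\alpha}=T_\nu\delta_\alpha/\delta_\alpha\qquad\text{for all antidominant }\nu .$$

Take an antidominant $\nu$ with stabilizer $\{1,s_J\}$. Then $s_JM_\nu=M_\nu$ and $M_{\nu,\beta_J}=1$, and $s_J$ permutes the other positive roots. Hence $s_JM_{\nu,\alpha}=M_{\nu,s_J\alpha}$ for these roots. As $(\nu,\alpha)\ne0$, this gives $s_J\delta_\alpha=\delta_{s_J\alpha}$. So $\delta_\alpha$, regarded as a series in one variable, depends only on the $W$-orbit of $\alpha$.

Finally, Lemma 1.1 provides an antidominant $\nu\in Y$ with $\langle\nu,\beta_J\rangle=-1$. Lemma 7.2 then gives $\delta_{\beta_J}(q_{\beta_J}x)=A_{\beta_J}(x)\,\delta_{\beta_J}(x)$. The product formula follows. $\Box$

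For each irreducible component of $R$, choose a shortest nonzero dominant element $\mu$ of $Y$ in the span of that component. It is minuscule or quasi-minuscule for the root system $\{\alpha^*\}$. Put
$$E_\mu=\sum_{\nu\in W\mu}V_\nu\,(T_\nu-1).\tag{7.4}$$
These are the difference operators whose monic triangular eigenfunctions are the symmetric *Macdonald–Koornwinder polynomials* ([Ma], [K2], [St]).

**Theorem 7.4.** *Let $\theta_1,\theta_2$ be any two maximally split involutions, and let $B_k\in\mathcal B_{\theta_k}$ be normalized as in Theorem 4.1. Let $\chi_1,\chi_2$ be graded characters and let $\mathfrak c$ be a coset with $\mathcal H^\chi_{\mathfrak c}\ne0$. For $\lambda\in\Lambda^+$,*
$$P_\lambda=\Upsilon(\varphi_{\lambda_0+\lambda})/\Upsilon(\varphi_{\lambda_0})$$
*is the unique $W$-invariant element of $z^\lambda+\sum_{\lambda'<\lambda}\mathcal Cz^{\lambda'}$ which is an eigenfunction of the operators (7.4). In other words, it is the Macdonald–Koornwinder polynomial for $R$ with the parameters of Lemma 7.2.*

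*In particular, the zonal spherical functions $\Upsilon(\varphi_\lambda)$, $\lambda\in\Lambda^+$, are Macdonald–Koornwinder polynomials, with $\sigma=\rho$.*

**Proof:** By minimality of $\mu$, the only points of $Y$ in the convex hull of $W\mu$ are $0$ and the elements of $W\mu$. Let $\nu_-$ be the antidominant element of $W\mu$. By Lemmas 7.1 and 7.3, $a_{\mu,\nu}=q^{2(\nu_-,\sigma)}V_\nu$ for $\nu\in W\mu$. The equation $\mathcal D_\mu1=f^\mu(\eta_0)$ determines the remaining coefficient. Therefore
$$\mathcal D_\mu=f^\mu(\eta_0)+q^{2(\nu_-,\sigma)}E_\mu ,$$
and $P_\lambda$ is an eigenfunction of $E_\mu$.

Suppose there were a second eigenfunction of the stated form. A maximal exponent $\lambda'<\lambda$ of the difference would be dominant, and would satisfy $f^\mu(\eta_{\lambda'})=f^\mu(\eta_\lambda)$ for each chosen $\mu$. Since $q$ is an indeterminate, the multisets $\{(\nu,\lambda+\bar\sigma)\}$ and $\{(\nu,\lambda'+\bar\sigma)\}$, $\nu\in W\mu$, would coincide. Summing squares on each component gives $|\lambda+\bar\sigma|=|\lambda'+\bar\sigma|$. This contradicts (1.3). $\Box$

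## 8. Pairs of Involutions

Suppose that $\alpha/2\notin\Lambda$ and $\alpha^*/2\notin Y$. Then Lemma 7.2 leaves no freedom:
$$A_\alpha(x)=\frac{1-g_\alpha x^2}{1-x^2}.$$
These conditions can fail only when $\alpha$ or $\alpha^*$ is a long root in a component of type $C_r$, $r\ge1$. If both $R$ and $\{\alpha^*\}$ have type $C_r$, then (7.4) is Koornwinder's operator. The remaining cases of types $B$ and $C$ are the other nonreduced families of [St].

Outside these types $\Sigma$ is reduced, and $(\beta_J,\bar\alpha_J)=2(\varpi_J,\alpha_j)=m_J(\alpha_j,\alpha_j)$ for $j\in J$. Theorem 7.4 then takes the following explicit form.

**Corollary 8.1.** *Suppose $R$ has no component of type $A_1$, $B_r$ or $C_r$. Then the $P_\lambda$ are Macdonald's polynomials [Ma] for $R$. For $j\in J$, his two parameters $(q_\alpha,t_\alpha)$ on the orbit of $\beta_J$ take the values*
$$\bigl(q^{m_J(\alpha_j,\alpha_j)},\ q^{2(\lambda_0+\rho,\,\bar\alpha_J)}\bigr).$$

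We list the zonal case for some pairs of different involutions. Roots of $\mathfrak g$ have square length $2$, and vertices are numbered as in [Bo]. In each row $m_J=2$ for all $J$, so the base is $q^4$ for every root.

| $\mathfrak g$ | $\theta_1,\theta_2$ | $R$ | Macdonald's parameter $t$ |
|---|---|---|---|
| $A_{2r+1}$, $r\ge2$ | AI, AII | $A_r$ | $q^4$ |
| $D_4$ | two quasi-split outer involutions, related by triality | $G_2$ | $q^2$ |
| $E_6$ | EI, EIV | $A_2$ | $q^8$ |
| $E_6$ | EI, EII | $F_4$ | $q^2$ |
| $E_7$ | EV, EVI | $F_4$ | $q^2$ at vertices 1, 3; $q^4$ at 4, 6 |
| $E_8$ | EVIII, EIX | $F_4$ | $q^2$ at vertices 7, 8; $q^8$ at 1, 6 |

In the first row the two Macdonald parameters are equal. The zonal spherical functions are then Schur functions, independent of $q$.

When $\theta_1=\theta_2$ we have $\Lambda=2Y$ and $\alpha=2\alpha^*$, so the base varies with the root length. The rows of types $G_2$ and $F_4$ have a constant base and belong to Macdonald's other series.
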